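\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}

\title{Optimal Blacklists for Forcing a Stable Matching,\\ With and Without Knowing the Other Side's Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{G14} has shown that $n$ women who know the preferences of $n$ men can make any perfect matching acceptable to the men the unique stable matching, using blacklists of combined size at most $n-1$ that are computable in $O(n^3)$ time. He suggested that in general this cannot be done online, that is, by women who see only the proposals made so far, even if they choose the order of the proposals.

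We show that it can, with the same bounds. When the women neither know the preferences nor choose the order, we show that the optimal worst-case combined size is \emph{exactly} $2n-4$, for every $n\ge3$. Quotas make ignorance much more expensive. For $q\ge2$, the optimum is asymptotic to $\frac23\sqrt{2q(q-1)}\,k^{3/2}$ when there are $k$ women of quota $q$, and to $\frac12(q-1)k^2$ when there are $k$ men of quota $q$. Finally, when the preferences are known, we determine the minimum combined size for \emph{every} instance, for arbitrary quotas and any coalition of women, and attain it in the optimal time $O(|W|\cdot|M|)$.
\end{abstract}

\noindent\textbf{Keywords}: Stable Matching; Deferred Acceptance; Manipulation; Blacklist; Online Algorithm

\section{Introduction}

In the matching market of \citet{GS62}, each member of a set $W$ of women and of a set $M$ of men ranks some of the participants on the other side. The Gale-Shapley algorithm, in which the men propose, returns the stable matching that is best for the men. The women therefore have reason to misreport, and their most visible way of doing so is to declare men unacceptable.

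\begin{defn}[Blacklist]
The \emph{blacklist} $B_p$ of a participant $p$ consists of the members of the other side whom $p$ does not rank. An \emph{entry} is a pair $(w,m)\in W\times M$ with $m\in B_w$. The \emph{combined size} of the women's blacklists is the number of entries. A matching is \emph{$M$-rational} if it gives no man a woman whom he blacklists.
\end{defn}

Let $|W|=|M|=n$. \citet{GS85} have shown that the women can obtain their optimal stable matching by truncating their lists, which may take $n(n-1)$ entries. Answering a question of \citet{GI89}, \citet{G14} has shown that far fewer suffice. His main theorem states that the women can make any $M$-rational perfect matching the unique stable matching in such a way that, writing $n_b$ for the number of nonempty blacklists,
\begin{equation}\label{bounds}
\text{the blacklists are disjoint,}\qquad n_b\le\lfloor n/2\rfloor,\qquad \sum_{w\in W}|B_w|\le n-n_b .
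\end{equation}
The women's lists are computed in $O(n^3)$ time, and \eqref{bounds} is tight in the worst case.

This theorem assumes that the women know the men's lists in advance. \citeauthor{G14} dispenses with this assumption only when the men's top choices are distinct and the women also choose the order of the proposals, and he suggests in a footnote that such a strategy does not exist in general. The theorem also does not say how many entries a given market requires. We settle both matters.

\begin{thm}[One-to-one case of Theorems~\ref{offline}--\ref{nightly}]\label{intro}
Let $|W|=|M|=n\ge3$. The women can force any $M$-rational perfect matching as the unique stable matching in each of the following ways.
\begin{enumerate}
\item If they know the men's lists, then in $O(n^2)$ time they can find lists that satisfy \eqref{bounds} and have the fewest entries possible for the given market.
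\item If they see only the proposals made so far, but choose which man proposes next, then they can still guarantee \eqref{bounds}.
\item If they see only the proposals made so far, and have no control over their order, then they can guarantee at most $2n-4$ entries. No strategy guarantees fewer.
\end{enumerate}
\end{thm}

Thus an average blacklist size of less than $2$ suffices even without advance knowledge or control. The factor of $2$ is not an artifact of unusual proposal orders. In the standard version of the algorithm, where all free men propose each night, $2n-O(1)$ entries are still required.

With known preferences, a linear bound holds for perfect matchings under any quotas (Corollary~\ref{offline-cor}). With unknown preferences, the one-to-one market turns out to be exceptional. A quota of $2$ already changes the order of growth, and the new order depends on which side has the quotas. The table gives the optimal worst-case number of entries, for $q\ge2$. Its last two rows model student-proposing and college-proposing admissions.

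\begin{center}
\begin{tabular}{lcc}
\toprule
Market & Known preferences & Unknown preferences and order\\
\midrule
$n$ women, $n$ men & $n-1$ \citep{G14} & $2n-4$\\[2pt]
$k$ women of quota $q$, $qk$ men & $q(k-1)$ & $\frac23\sqrt{2q(q-1)}\,k^{3/2}+O(qk^{5/4})$\\[2pt]
$qk$ women, $k$ men of quota $q$ & $k-1$ & $(q-1)\binom k2+O(qk^{3/2})$\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec-offline} treats known preferences, and Section~\ref{sec-online} unknown ones. Every upper bound comes from an explicit and efficient strategy. The proofs are in the appendix.

\section{Additional Related Work}

\citet{KM09,KM10} introduce the suitor graph, and use it to decide in $O(n^2)$ time whether the women in a one-to-one market can obtain a given matching with no blacklists at all. \citet{SDT21} adapt this test to coalitions consisting of only some of the women. Our suitor graph is a version of theirs with quotas, and these tests correspond to the case of Theorem~\ref{offline} in which the minimum is zero.

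\citet{BBHN21} fix the rankings of both sides of a one-to-one market, and find the fewest pairs whose deletion makes a given matching the unique stable matching. They do so by destroying all exposed rotations with minimum-weight anti-arborescences. Theorem~\ref{offline} rests on the same connection between rotations and forests. Since our women may also reorder their lists, the optimum has a closed form. The underlying Lemma~\ref{runner} is a form of the classical rotation criterion \citep{GI89}, and is related to the stable improvement cycles of \citet{EE08}. Further problems of modifying or completing preferences are studied by \citet{BCK22}.

All of these works take the men's lists as input. \citet{RR99} study truncation by a single participant with little information, and \citet{FFMMS26} study how one side can learn the other's lists from repeated matchings. Our women must obtain a prescribed matching with certainty, in a single run. The only earlier bound on blacklists in this setting that we know of is the special case of \citet{G14} described above. One of our lower bounds adapts the depth-first-search argument that \citet{BKS12} use to find long paths.

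\section{Model and Preliminaries}

Every participant $p\in W\cup M$ has a \emph{quota} $q_p\ge1$ and a \emph{preference list}, which is a totally ordered subset of the other side. A \emph{profile} for a set of participants gives a list for each of them.

\begin{defn}[Matching]
A \emph{matching} is a set $\mu\subseteq W\times M$ in which the set $\mu(p)$ of partners of each $p$ has size at most $q_p$. We call $p$ \emph{full} if $|\mu(p)|=q_p$, and call $\mu$ \emph{perfect} if everyone is full.
\end{defn}

\begin{defn}[Stability]
A participant $p$ \emph{wants} $x$ at $\mu$ if $x$ is on $p$'s list, $x\notin\mu(p)$, and either $p$ is not full or $p$ prefers $x$ to some member of $\mu(p)$. A woman and a man who want each other \emph{block} $\mu$. A matching is \emph{stable} if nobody blacklists a partner and no pair blocks it.
\end{defn}

\begin{defn}[The Gale-Shapley Algorithm]
A man $m$ is \emph{free} if fewer than $q_m$ women hold him and he has not exhausted his list. In each step, one free man proposes to the next woman $w$ on his list. If she blacklists him, she rejects him. Otherwise she holds him, and if she now holds more than $q_w$ men, she rejects the one she likes least. When no man is free, the pairs being held form the \emph{outcome}. The choice of the proposer in each step is the \emph{schedule}.

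In the \emph{nightly} version, on each night every free man makes as many new proposals as his quota and list allow, and then the women respond. A night is equivalent to a sequence of steps.
\end{defn}

\begin{thm}[\citealp{GS62,DF81,R84}]\label{gs}
The outcome is stable and does not depend on the schedule. No woman ever rejects a man with whom she is matched in some stable matching.
\end{thm}

Throughout, $\mu$ is the matching that the women wish to force. The members of $\mu(p)$ are the \emph{targets} of $p$, and the other members of the opposite side are \emph{strangers} to $p$.

\section{Optimal Blacklists}\label{sec-offline}

Let $L\subseteq W$ be a coalition, and let the lists of everyone outside $L$ be given. Call $\mu$ \emph{admissible} if nobody outside $L$ blacklists a target and no woman outside $L$ is in a blocking pair. This is necessary for $\mu$ to be the outcome. For $L=W$, it just says that $\mu$ is $M$-rational.

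\begin{defn}[Suitor Graph; Trap]
The set $S(w)$ of \emph{suitors} of $w$ consists of the men who want $w$ at $\mu$. For a full man $m$, let $\ell(m)$ be his least preferred target. For any other man, let $\ell(m)=\bot$. The \emph{suitor graph} has vertex set $W\cup\{\bot\}$ and the following arcs.
\begin{enumerate}
\item A full woman $w\in L$ has an arc to $\ell(m)$ for every $m\in S(w)$.
\item A woman $w\notin L$ has an arc to $\ell(m)$ for her favourite $m\in S(w)\setminus B_w$, if there is one.
\end{enumerate}
A \emph{trap} is a strongly connected component that has at least two vertices and that no arc leaves.
\end{defn}

\begin{thm}[Manipulation with Optimal Blacklists]\label{offline}
Let $\mu$ be admissible.
\begin{enumerate}
\item In every profile for $L$ with outcome $\mu$, each non-full woman in $L$ blacklists all her suitors, and each trap contains a woman in $L$ who blacklists all her suitors.
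\item Conversely, choose a woman in $L$ from each trap. There is a profile for $L$ with outcome $\mu$ in which the chosen women and the non-full women blacklist exactly their suitors, and all other blacklists are empty. If $L=W$, then $\mu$ is the unique stable matching under this profile.
\end{enumerate}
The traps and this profile can be computed in $O(|W|\cdot|M|)$ time.
\end{thm}

The running time is optimal, since the output can have size $\Theta(|W|\cdot|M|)$.

\begin{cor}[Minimum Combined Size]\label{offline-cor}
The coalition $L$ can obtain an admissible $\mu$ if and only if it meets every trap. In that case, the minimum combined size of its blacklists is
\[
\sum_{w\in L\text{ not full}}|S(w)|\;+\sum_{T\text{ a trap}}\ \min_{w\in T\cap L}|S(w)| .
\]
A single profile minimizes the combined size, the number of nonempty blacklists and the size of the largest blacklist. In it, the nonempty blacklists of the full women of $L$ are disjoint, their number $n_b$ is at most $\frac12\min\{|W|,|M|\}$, and their combined size is at most $|M|-n_b$.
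\end{cor}

\begin{ex}[The choice within a trap matters]
Let $\mu$ match $w_i$ with $m_i$ for $1\le i\le n$. Suppose that $m_1$ ranks all other women above $w_1$, and that every other $m_i$ ranks only $w_1$ above $w_i$. Then $W$ is a single trap. Choosing $w_1$ costs $n-1$ entries, as \eqref{bounds} allows, while choosing any other woman costs one.
\end{ex}

\section{Online Blacklists}\label{sec-online}

In this section $L=W$ and $\mu$ is perfect. All that the women know in advance about the men's lists is that $\mu$ is $M$-rational.

\begin{defn}[Online Strategy; Cost]
An \emph{online strategy} is a deterministic rule that chooses each response of each woman, given $\mu$ and all proposals made so far. A profile for $W$ \emph{explains} a run if all responses in the run are those that this profile prescribes. A strategy \emph{forces} $\mu$ if, for every schedule and every profile for $M$ under which $\mu$ is $M$-rational, the run ends in $\mu$ and is explained by some profile. The \emph{cost} of a run is the fewest entries in a profile that explains it.
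\end{defn}

In particular, a woman cannot hold a man for a while and blacklist him later. In all of our upper bounds, $\mu$ is the unique stable matching under the explaining profile. Our lower bounds use only that $\mu$ is the outcome.

\subsection{Controlled Schedules}

We begin with the setting proposed by \citet{G14}, in which the strategy also chooses which free man proposes next.

\begin{thm}[Online Manipulation with a Controlled Schedule]\label{control}
Suppose that all men have quota $1$. There is an online strategy that chooses the schedule and forces $\mu$, such that every run is explained by a profile with disjoint blacklists, of which $n_b\le\lfloor|W|/2\rfloor$ are nonempty, and with at most $|M|-n_b$ entries.
\end{thm}

\begin{remark}\label{needed}
The women's quotas are arbitrary here, but the assumption on the men's quotas is needed. With two men of quota $q$ and $2q$ women of quota $1$, every forcing strategy has a run of cost at least $q$, even if it chooses the schedule.
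\end{remark}

\subsection{Arbitrary Schedules}

Without control of the schedule, an online strategy cannot compete with Theorem~\ref{offline} instance by instance.

\begin{ex}[Ignorance has a cost]
Let $n$ be odd, and let $\mu$ match $w_i$ with $m_i$. For $i<n/2$, let $m_{2i-1}$ and $m_{2i}$ rank each other's target first and their own second. Let $m_n$ rank all other women above $w_n$. There is no trap, so informed women need no entries. Now let $m_1,\dots,m_{n-1}$ make the first $n-1$ proposals. If $w_{2i-1}$ and $w_{2i}$ both keep their proposers, and nobody else approaches them, then they miss their targets. So one of the two must blacklist, and the cost is at least $(n-1)/2$.
\end{ex}

We therefore consider the smallest worst-case cost of a forcing strategy. Denote it by $c(n)$ in the one-to-one market with $n$ couples, by $c_W(k,q)$ in the market with $k$ women of quota $q$ and $qk$ men of quota $1$, and by $c_M(k,q)$ in the market with $k$ men of quota $q$ and $qk$ women of quota $1$. By symmetry, these numbers do not depend on $\mu$.

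\begin{thm}[Online Manipulation with Minimal Blacklists]\label{online}
For all $n\ge3$ and $k,q\ge2$,
\begin{enumerate}
\item $c(n)=2n-4$;
\item $-qk\le c_W(k,q)-\frac23\sqrt{2q(q-1)}\,k^{3/2}\le4qk^{5/4}$;
\item $0\le c_M(k,q)-(q-1)\binom k2\le3qk^{3/2}$.
\end{enumerate}
\end{thm}

The three orders of growth persist in the nightly version, even though the women then see a whole night's proposals before responding. Let $\tilde c$, $\tilde c_W$ and $\tilde c_M$ be the optimal costs in that version.

\begin{thm}[The Nightly Algorithm]\label{nightly}
For $n\ge3$, we have $2n-70\le\tilde c(n)\le2n-4$. For every fixed $q\ge2$, we have $\tilde c_W(k,q)=\Theta(k^{3/2})$ and $\tilde c_M(k,q)=\Theta(k^2)$.
\end{thm}

We do not determine the best constants in Theorem~\ref{nightly}, nor do we study the expected cost of randomized strategies.

\subsubsection{Proof Outline of Theorems~\ref{control} and~\ref{online}}

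Each woman blacklists strangers until she picks one, her \emph{anchor}, whom she ranks directly below her targets. From then on she needs no entries. Suppose that the men have quota $1$, and draw an arc from each woman to the target of her anchor. The run ends in $\mu$ provided that these arcs form a forest. So the root of a tree blacklists the strangers from her own tree, and her only decision is whether to accept a man from another tree, thereby merging the two.

With control of the schedule, the women grow one tree at a time, and no man is blacklisted twice. Without control, a merge gives the men of one tree a new root, who may have to blacklist them again. In a one-to-one market, a tree has at most one free man. Each merge therefore adds at most one extra entry, and the total is about $2n$.

If the women have quota $q\ge2$, then a tree of $x$ women can have about $(q-1)x$ free men. Growing it one woman at a time costs about $(q-1)x^2/2$, while refusing to grow it costs $q$ for each woman left outside. The two costs balance when $x$ is of order $\sqrt k$. The sharp constant requires a stopping rule that considers several trees at once.

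If the men have quota $q\ge2$, then a man who is held by one woman can go on proposing. An adversary can then extract $q-1$ entries, on average, from every pair of men.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{offline}}

We use the following observation about any $M$-rational matching $\nu$.
\begin{equation}\label{obs}
\text{If $m$ proposes to $w\notin\nu(m)$ before anyone in $\nu(m)$ rejects him, then he wants $w$ at $\nu$.}
\end{equation}
Otherwise, $\nu(m)$ would consist of $q_m$ women whom he has already approached and who still hold him, so he would not be free. For completeness, we recall the proof of Theorem~\ref{gs} with quotas.

\begin{proof}[Proof of Theorem~\ref{gs}]
A man who wants $w$ at the outcome has been rejected by her, so she blacklists him or holds $q_w$ better men. Hence the outcome is stable. Let $\nu$ be stable, and consider the first rejection of a pair $(w,m)\in\nu$. Then $w$ holds $q_w$ men better than $m$, and one of them is not in $\nu(w)$. By \eqref{obs}, he and $w$ block $\nu$, a contradiction. It follows that under any schedule, each man $m$ ends with his best $q_m$ stable partners, or with all of them if he has fewer.
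\end{proof}

\begin{defn}
Given lists for all participants, the \emph{runner-up} $s(w)$ of $w$ is her favourite man in $S(w)\setminus B_w$, if this set is nonempty. The \emph{runner-up graph} has the arcs $w\to\ell(s(w))$.
\end{defn}

Neither this graph nor the suitor graph has loops, since a suitor is never a target.

\begin{lemma}\label{runner}
A stable matching $\mu$ is the outcome if and only if its runner-up graph is acyclic.
\end{lemma}

\begin{proof}
By stability, a woman who has a runner-up is full and prefers all her targets to him.

Suppose that the outcome is $\nu\ne\mu$. No pair of $\mu$ is rejected, so by \eqref{obs} every man in $\nu(w)\setminus\mu(w)$ belongs to $S(w)\setminus B_w$. If there is such a man, then $w$ is full in $\mu$. Hence $|\nu(w)\setminus\mu(w)|\le|\mu(w)\setminus\nu(w)|$ for all $w$. A man with $\mu(m)\setminus\nu(m)\ne\emptyset$ has not reached one of his targets, so he is full in $\nu$. Hence $|\mu(m)\setminus\nu(m)|\le|\nu(m)\setminus\mu(m)|$ for all $m$. Summing over each side shows that all of these inequalities are equalities.

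Let $X=\{w:\nu(w)\ne\mu(w)\}$, and let $w\in X$. She ends up holding a suitor, so $m=s(w)$ exists and she never rejects him. If $\nu(m)=\mu(m)$, then $m$ wants $w$ at the outcome and so has been rejected by her, which is impossible. Thus $\mu(m)\setminus\nu(m)\ne\emptyset$. So $m$ is full in both matchings and never reaches $\ell(m)$, which gives $\ell(m)\in X$. Every vertex of the nonempty set $X$ therefore has an arc into $X$, and there is a cycle.

Conversely, let $w_1\to\dots\to w_d\to w_{d+1}=w_1$ be a simple cycle, and put $m_i=s(w_i)$. These men are distinct, as $\ell(m_i)=w_{i+1}$. Obtain a matching $\nu$ from $\mu$ by replacing each pair $(w_{i+1},m_i)$ with $(w_i,m_i)$. Everyone keeps the same number of partners, and nobody blacklists a partner.

Suppose that $m\notin B_w$ wants $w$ at $\nu$. The pair $(w,m)$ was not removed, since $m_i$ prefers all of $\nu(m_i)$ to $w_{i+1}$. Thus $m\in S(w)$, so $w$ is full and prefers all her targets to $m$. If $w=w_i$, she also prefers $m_i$ to $m$. So she does not want $m$, and $\nu$ is stable. By Theorem~\ref{gs}, $w_1$ never rejects $m_1$. As he wants her at $\mu$, the outcome is not $\mu$.
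\end{proof}

\begin{lemma}\label{unique}
If every woman ranks her targets above all other men and the outcome is $\mu$, then $\mu$ is the unique stable matching.
\end{lemma}

\begin{proof}
Let $\nu$ be stable, and suppose that $(w,m)\in\nu\setminus\mu$. Since $w$ never rejects $m$, he never proposes to her. So he is full in $\mu$ and prefers all his targets to $w$. Some target $w'$ of his is missing from $\nu(m)$, and he wants her at $\nu$. She wants him too, because in $\nu$ she is either not full or matched with a stranger. This contradiction shows that $\nu\subseteq\mu$. Any pair in $\mu\setminus\nu$ would now block $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{offline}]
If the outcome is $\mu$, then $\mu$ is stable, so non-full women blacklist all their suitors. Let $T$ be a trap. Every woman in $T$ has an outgoing arc, so those in $L$ are full. If none of those in $L$ blacklists all her suitors, then every woman in $T$ has a runner-up. Her runner-up arc belongs to the suitor graph, and so stays in $T$. This gives a cycle, contrary to Lemma~\ref{runner}.

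For the converse, let $R$ consist of the chosen women and of all vertices with no outgoing arc. Every vertex can reach a strongly connected component that no arc leaves, and hence can reach $R$. For each $w\notin R$, take the first arc of a shortest path from $w$ to $R$, and a suitor $a(w)$ who gives rise to this arc. Give each $w\in L$ the blacklist in the statement. Let her rank her targets first, then $a(w)$ if $w\notin R$, and then all remaining men outside her blacklist.

No woman in $L$ wants any of her suitors, so $\mu$ is stable. Women in $R$ have no runner-up, and $s(w)=a(w)$ for the others. Each runner-up arc thus decreases the distance to $R$, and the outcome is $\mu$ by Lemma~\ref{runner}. If $L=W$, Lemma~\ref{unique} gives uniqueness.

One pass over the given lists builds the suitor graph, which has at most $|W|\cdot|M|$ arcs. Its strongly connected components, and a backward breadth-first search from $R$, take linear time.
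\end{proof}

\begin{proof}[Proof of Corollary~\ref{offline-cor}]
Traps are disjoint and contain no non-full woman of $L$. From each trap $T$, choose $w_T\in T\cap L$ with the fewest suitors. The feasibility and optimality claims then follow from Theorem~\ref{offline}.

The sets $M_T=\ell^{-1}(T)$ are disjoint, and $\emptyset\ne S(w_T)\subseteq M_T$. Every vertex of $T$ has an incoming arc, and so equals $\ell(m)$ for some $m$. Hence $|M_T|\ge|T|\ge2$, and $M_T$ contains a target of $w_T$, who is not in $S(w_T)$. Summing over the traps gives the bounds.
\end{proof}

This also gives the middle column of the table in the introduction. If the men have quota $1$, then $M_T$ contains all targets of $w_T$, which yields the upper bound $q(k-1)$. If every man ranks all strangers above his targets, then there is a trap, and each $w$ has $|M|-q_w$ suitors. So all three values are attained.

\subsection{Proof of Theorem~\ref{control}}

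\begin{defn}
In an \emph{anchor strategy}, each woman starts as a \emph{root}. When a stranger proposes to a root, she either blacklists him, or names him her \emph{anchor} and ceases to be a root. Each woman responds according to the following list: her targets in a fixed order, then her anchor, then all other men whom she has not blacklisted, in a fixed order. The \emph{anchor graph} has an arc from each woman to every target of her anchor.
\end{defn}

A woman compares strangers only after naming her anchor, when her list is final. So this is an online strategy, and the final lists explain the run. A woman is \emph{settled} once she holds all her targets. She never rejects a target, and she rejects her anchor only when settled.

\begin{lemma}\label{anchor}
Suppose that an anchor strategy keeps the anchor graph acyclic. If at some moment every woman $w$ in a set $V$ holds $q_w$ men, all of whose targets lie in $V$, then all women in $V$ are settled. Consequently, the strategy forces $\mu$, and $\mu$ is the unique stable matching under the final lists.
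\end{lemma}

\begin{proof}
An unsettled woman $w\in V$ holds a stranger, so she has an anchor and still holds him. Some target of his then does not hold him. That target is an unsettled woman in $V$ to whom $w$ has an arc. Repeating this gives a cycle, a contradiction.

Since targets never reject, each man $m$ is held by $q_m$ women when the run ends. As $\mu$ is perfect, each woman $w$ then holds $q_w$ men. Take $V=W$ and apply Lemma~\ref{unique}.
\end{proof}

When the men have quota $1$, an acyclic anchor graph is a forest with one root in each tree. A man \emph{belongs} to the tree of his target, and the \emph{size} $|Q|$ of a tree $Q$ is its number of women. The graph remains a forest as long as no root names an anchor from her own tree. When the root of $Q$ names an anchor from another tree $P$, we say that $Q$ is \emph{hung below} $P$. The merged tree keeps the root of $P$.

\begin{proof}[Proof of Theorem~\ref{control}]
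We use an anchor strategy that works in phases. A phase begins by marking an unmarked woman, its \emph{leader}. As long as some free man has a marked target, we let such a man propose, and mark the woman he approaches. During the phase, the leader blacklists every stranger who proposes to her, and any other root names as her anchor the first stranger who proposes to her. Phases continue until all women are marked.

We claim, by induction, that the anchor graph remains a forest and that all marked women are settled at the end of each phase. During a phase, only men whose targets were marked in that phase propose. Each newly marked woman other than the leader receives her first proposal from such a man, who is a stranger to her, and so she joins the leader's tree. Thus all proposers belong to the leader's tree, and no root names an anchor from her own tree. When the phase ends, the men held by marked women are exactly the targets of marked women. Lemma~\ref{anchor} completes the induction, and shows that $\mu$ is forced.

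Only leaders blacklist, and a leader blacklists only targets of the other women marked in her phase. So the blacklists are disjoint, no target of a leader is blacklisted, and a phase with a nonempty blacklist marks at least two women.
\end{proof}

\subsection{Proof of the Upper Bounds in Theorem~\ref{online}}

\begin{proof}[Upper bound in Part 1]
A root blacklists a stranger if he belongs to her own tree, or if her tree has size at least $n-1$. Otherwise she names him her anchor. By Lemma~\ref{anchor}, this forces $\mu$.

Each non-root holds her anchor or her target, and both belong to her tree. So each tree has at most one free man. Call a man \emph{exposed} if he has not reached his target, is a stranger to the root of his tree, and has not been blacklisted by that root. For a tree $Q$, let $e(Q)$ count the entries made by its women, let $u(Q)$ count its men who have not reached their targets, and let $x(Q)$ count its exposed men. Let $\varepsilon(Q)$ be $1$ if $Q$ has a free exposed man, and $0$ otherwise.

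We claim that, up to and including the first moment at which a tree has size exactly $n-1$, every tree satisfies
\begin{align}
e(Q)+u(Q)+\varepsilon(Q)&\le2|Q|-1,\label{pot1}\\
e(Q)+x(Q)&\le2|Q|-d(Q).\label{pot2}
\end{align}
Here $d(Q)=2$ if $|Q|=1$. Otherwise, $d(Q)=3$ if $Q$ was formed by hanging a tree below a tree of size $1$, and $d(Q)=4$ if it was formed by hanging a tree below a tree of size at least $2$.

Both inequalities hold initially. When a root blacklists the free man of her tree, $e$ rises by one while $x$ and $\varepsilon$ fall by one. When a man reaches his target, $u$ falls by one, $\varepsilon$ rises by at most one, and $x$ does not rise. A stranger who proposes to a non-root is rejected, and nothing changes. Finally, let $Q$ be hung below $P$, forming $R$. Then $e$ and $u$ add up and $\varepsilon(R)\le1$, which gives \eqref{pot1}. Also $x(R)\le x(P)+u(Q)$, so
\[
e(R)+x(R)\le\bigl(2|P|-d(P)\bigr)+\bigl(2|Q|-1\bigr)=2|R|-d(P)-1,
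\]
which gives \eqref{pot2}.

Suppose that some tree $Q$ reaches size exactly $n-1\ge2$. From then on, its root stays a root and is the only woman who makes entries. She can blacklist only the men who are exposed at that moment, and the one man outside $Q$. By \eqref{pot2}, the total is at most $2(n-1)-3+1=2n-4$.

Otherwise, \eqref{pot2} holds at the end of the run. If at least two trees remain, summing it gives at most $2n-4$ entries. If one tree remains, then it was formed from two trees of size at least $2$, so it has $d=4$, and the same bound follows.
\end{proof}

\begin{proof}[Upper bound in Part 2]
Put $\gamma=\sqrt{2(q-1)/q}$ and $\varphi(u)=\gamma\sqrt u$. Each tree is \emph{open} or \emph{closed}, and initially all are open. A root blacklists all strangers from her own tree. She treats a man from another tree as follows.
\begin{itemize}
\item If her tree is open, she names him her anchor.
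\item If her tree is closed, she names him her anchor if his tree is closed and hers has size less than $k^{3/4}$. Otherwise she blacklists him.
\end{itemize}
A merged tree is open exactly if both of its parts were open. By Lemma~\ref{anchor}, this forces $\mu$.

It remains to say when trees are closed. Let $r$ be the current number of women in open trees. A family of $j\ge1$ open trees, of total size $\sigma$, is \emph{ripe} if
\[
j\le\varphi(r)-\varphi(r-\sigma).
\]
After every merge we close all trees of an inclusion-maximal ripe family, if there is one. A merge together with this closing is an \emph{event}.

Between events, no family is ripe. Initially this holds because $\varphi(k)-\varphi(k-\sigma)\le\gamma\sigma/\sqrt k<\sigma$. After a closing it holds by maximality, as the union of a ripe family with the family just closed would have been ripe.

\medskip\noindent\emph{Entries within one open tree.}
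We first show that the women of an open tree of size $x$ have made at most $(q-1)\binom x2+2x$ entries. Call a man \emph{loose} if he is held neither by his target nor by a woman whose anchor he is. Free men are loose. Each non-root holds a man of her tree who is not loose, so a tree $Q$ has at most $(q-1)|Q|+1$ loose men.

Each of the entries $(w,m)$ in question was made while $w$ was the root of $m$'s tree. She became the root of his tree when some tree $Q$, to which he belonged, was hung below hers. If $m$ was loose at that time, charge the entry to that merge. Otherwise he was then held as an anchor, and was released later while $w$ was his root. In this case charge the entry to that release.

The merge receives at most $(q-1)|Q|+1$ charges, and each release at most one. There are $x-1$ merges and at most $x-1$ releases. Moreover, summing over the merges, $\sum|Q|\le\sum|Q||P|=\binom x2$, where $P$ denotes the other tree in the merge. This proves the bound.

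\medskip\noindent\emph{All entries made by roots of open trees.}
Consider an event that reduces the number of women in open trees from $r$ to $r'$. The $r-r'$ women concerned make up whole trees that were open just before the event. Let these have sizes $x_1\ge\dots\ge x_h$, and put $r_i=r-x_1-\dots-x_i$. Define
\[
\delta_i=\varphi(r_{i-1})-\varphi(r_i),\qquad y_i=\frac{x_i\,(\sqrt{r_{i-1}}+\sqrt{r_i})}{\gamma}.
\]
Then $x_i^2=y_i\delta_i$, and the $y_i$ are nonnegative and nonincreasing. No family was ripe before the event, so $\delta_1+\dots+\delta_i<i$ for every $i$. Summation by parts, followed by concavity of the square root, gives
\[
\sum_i x_i^2=\sum_i y_i\delta_i\le\sum_i y_i\le\frac2\gamma\int_{r'}^{r}\sqrt u\,du .
\]
The same estimate, with $r'=0$, applies to the trees that are open at the end of the run. Adding up, the number of entries made by roots of open trees is at most
\begin{equation}\label{opencost}
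\frac{q-1}{\gamma}\int_0^k\sqrt u\,du+2k=\frac{2(q-1)}{3\gamma}\,k^{3/2}+2k .
\end{equation}

\medskip\noindent\emph{Entries made by roots of closed trees.}
A woman becomes the root of a closed tree only when a ripe family is closed. An event as above thus creates at most $\varphi(r)-\varphi(r')$ such roots, and there are at most $\varphi(k)\le\sqrt{2k}$ of them in all.

Such a root whose tree reaches size $k^{3/4}$ remains a root forever. There are therefore at most $k^{1/4}$ of these, and they make at most $qk^{5/4}$ entries. Any other such root blacklists at most $qk^{3/4}$ men from her own tree, and at most $qr'$ men from open trees, where $r'$ refers to the event that closed her tree. Since $r'\bigl(\varphi(r)-\varphi(r')\bigr)\le\int_{r'}^ru\varphi'(u)\,du$, the total is at most
\begin{equation}\label{closedcost}
q\int_0^ku\varphi'(u)\,du+(1+\sqrt2)qk^{5/4}=\frac{q\gamma}3\,k^{3/2}+(1+\sqrt2)qk^{5/4}.
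\end{equation}
The leading terms of \eqref{opencost} and \eqref{closedcost} both equal $\frac13\sqrt{2q(q-1)}\,k^{3/2}$. The other terms sum to at most $4qk^{5/4}$.
\end{proof}

\begin{proof}[Upper bound in Part 3]
We maintain a partition of the men into \emph{groups}, initially singletons. A group is \emph{closed} once it has at least $\sqrt k$ men, and is \emph{open} until then. Let a stranger $m$ propose to a root whose target is $m'$.
\begin{itemize}
\item If $m$ and $m'$ are in different open groups, she names $m$ her anchor and the two groups merge.
\item If the group of $m$ is closed, and that of $m'$ is open or was closed later, she names $m$ her anchor and the groups do not change.
\item In all other cases she blacklists $m$.
\end{itemize}
For each anchor, draw the arc $m'\to m$. Within a final group, these arcs form a tree when directions are ignored. Every other arc leads to a closed group, from a group that was closed later or never. So there is no directed cycle. A cycle in the anchor graph would give one, and hence Lemma~\ref{anchor} applies.

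Groups have fewer than $2\sqrt k$ men. So at most $2qk^{3/2}$ entries $(w,m)$ have $m$ in the same final group as the target of $w$. Every other entry is made after the group of $w$'s target has closed, and $m$ was then still in an open group.

Let the $i$th closed group have $s_i$ men, and let $r_i$ men be in open groups just after it closes. Its $s_i-1$ merges have used up $s_i-1$ roots among the targets of its men, so at most $(q-1)s_i+1$ remain. There are at most $\sqrt k$ closed groups, and $\sum_is_ir_i\le\binom k2$. The cost is therefore at most
\[
2qk^{3/2}+\sum_i\bigl((q-1)s_i+1\bigr)r_i\le(q-1)\binom k2+(2q+1)k^{3/2}.\qedhere
\]
\end{proof}

\subsection{Proof of the Lower Bounds in Theorem~\ref{online}}

Fix a forcing strategy. An adversary chooses the proposals of free men as the run unfolds, never letting a man approach the same woman twice. Any such partial run can be extended to complete lists for the men, under which $\mu$ is $M$-rational. As the strategy is deterministic, the partial run is the beginning of a genuine run. In particular, no woman rejects a target. Also, if a woman rejects a man and is left holding nobody, then she blacklists him in every explaining profile. These are the only entries that we count.

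\begin{lemma}\label{deadlock}
Under a forcing strategy, there is never a nonempty set $X$ of women with both of the following properties: each woman in $X$ holds a stranger, and every stranger held by a woman in $X$ has a target in $X$ whom he has not yet approached. This is also true if the strategy chooses the schedule, and at the end of each night in the nightly version.
\end{lemma}

\begin{proof}
Given such an $X$, continue each man's list with the targets he has not yet approached, placing last among them one from $X$ whenever possible. Then append the remaining women. Finish the run, which ends in $\mu$, and take a profile that explains it.

The suitors of $w\in X$ are exactly the strangers who had proposed to her by the moment in question. At that moment she held her best acceptable proposers, and these included a stranger. So they included $s(w)$. By the choice of the lists, $\ell(s(w))\in X$. The runner-up graph therefore has a cycle, contrary to Lemma~\ref{runner}.
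\end{proof}

The lower bound in Part 1 is the case $g=n$ of the next lemma. Its last sentence is needed only for Theorem~\ref{nightly}.

\begin{lemma}\label{script}
In a one-to-one market, an adversary who uses only $g$ given couples of $\mu$ can settle their women while forcing at least $2g-4$ entries. He never sends a proposal to a settled woman, and among any nine consecutive proposals, at least one settles a woman.
\end{lemma}

\begin{proof}
The adversary arranges the $g$ women in \emph{blocks}, built one after another. A woman is \emph{fresh} if she is not yet in a block. A fresh woman has received no proposal, and her target is free. A block $w_1,w_2,\dots$ starts with any fresh woman, and we write $m_i$ for the target of $w_i$.

At the start of stage $b$ of a block, $w_b$ holds nobody. If $b\ge2$, then in addition $w_1,\dots,w_{b-2}$ are settled, $w_{b-1}$ holds $m_b$, and $m_{b-1}$ is free. Let $r$ be the number of fresh women. The targets of $\min\{3,r\}$ of them propose to $w_b$ in turn, until she keeps one.
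\begin{itemize}
\item Suppose that she keeps one. His target becomes $w_{b+1}$. If $b\ge2$, then $m_{b-1}$ proposes to $w_{b+1}$, who must reject him by Lemma~\ref{deadlock} with $X=\{w_{b-1},w_b,w_{b+1}\}$; he then proposes to $w_{b-1}$, who releases $m_b$. Next, for any $b$, the man $m_b$ proposes to $w_{b+1}$, who must reject him by the same lemma with $X=\{w_b,w_{b+1}\}$. Stage $b+1$ begins.
\item Suppose that she keeps none. Then $m_{b-1}$ (if $b\ge2$) and $m_b$ propose to their targets, in this order, and the block ends.
\end{itemize}
At most $3+1+3+1=8$ consecutive proposals settle nobody.

A block of $s$ women that leaves $r$ fresh women yields at least $\max\{0,2s-3\}+\min\{3,r\}$ entries. For $r\ge3$, this is at least $2s$. The first block with $r\le2$ yields at least $2s-3+r$. The remaining $r$ women yield at least $r-1$, since for $r=2$ the next block yields at least one entry. These last two amounts sum to $2(s+r)-4$, so the total is at least $2g-4$.
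\end{proof}

\begin{proof}[Lower bound in Part 2]
The adversary again builds blocks from fresh women, but now settles nobody. At stage $b$ of a block, each $w_i$ with $i<b$ holds exactly one man, a target of $w_{i+1}$, and $w_b$ has received no proposal.

First, all free targets of $w_1,\dots,w_{b-1}$ propose to $w_b$ in turn. There are at least $(q-1)(b-1)$ of them, and by Lemma~\ref{deadlock} with $X=\{w_1,\dots,w_b\}$ she must reject each one. Then the targets of all fresh women propose to $w_b$ in turn, until she keeps one. If she does, his target becomes $w_{b+1}$. If she does not, the block ends.

Consider the $b$th woman of the $a$th block. She blacklists at least $(q-1)(b-1)$ men whose targets lie in her block. In addition, her $q$ targets are blacklisted by the last woman of each earlier block. The cost is thus at least the sum of $q(a-1)+(q-1)(b-1)$ over $k$ distinct pairs $(a,b)$ of positive integers.

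Each term exceeds the integral of $f(x,y)=qx+(q-1)y$ over the square $[a-1,a]\times[b-1,b]$, minus $q$. Among regions of area $k$ in the positive quadrant, the integral of $f$ is smallest on the triangle $\{f\le\tau\}$ with $\tau=\sqrt{2q(q-1)k}$, where it equals $\frac23\tau k$. So the cost is at least $\frac23\tau k-qk$.
\end{proof}

\begin{proof}[Lower bound in Part 3]
The adversary runs a depth-first search on the men, during which no man approaches his own targets. Whenever the stack is empty, he pushes any unvisited man. When a man $y$ is pushed, the following happens.
\begin{enumerate}
\item Every man below $y$ on the stack proposes to each of the $q$ targets of $y$.
\item The targets of $y$ are treated one at a time. The unvisited men propose to the current target in turn, until she keeps one. If she does, he becomes a \emph{child} of $y$ and is pushed, and the next target is treated only after he is popped.
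\item The man $y$ is popped.
\end{enumerate}
Every proposal in the first step is rejected. Indeed, suppose that a target $w$ of $y$ keeps $x$. For each man on the stack from $x$ up to the predecessor of $y$, take his target who holds the next man on the stack. Together with $w$, these women violate Lemma~\ref{deadlock}. Hence each man is held by at most one woman. As $q\ge2$, he remains free throughout.

Let $x$ be visited before $y$. If $x$ is on the stack when $y$ is pushed, then all $q$ targets of $y$ blacklist $x$. Otherwise $y$ was still unvisited when $x$ was popped, so $y$ is blacklisted by every target of $x$ who kept nobody. In this case the pair yields $q$ entries, less one for each child $z$ of $x$. Such a $z$ is visited before $y$, and he determines $x$. So the losses number at most $\binom k2$ in all, and the cost is at least $(q-1)\binom k2$.
\end{proof}

\subsection{Proofs of the Remaining Results from Section~\ref{sec-online}}

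\begin{proof}[Proof of Remark~\ref{needed}]
Let each of the two men first approach the $q$ targets of the other. Consider the moment at which the later of the two, $m'$, completes these proposals, and call the other man $m$. Each target of $m'$ holds $m$ or has blacklisted him. If $j$ of them hold him, then at least $j$ targets of $m$ have not been approached by him. If $j\ge1$, then by Lemma~\ref{deadlock} none of the latter holds $m'$, so they have all blacklisted $m'$. The cost is at least $(q-j)+j=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nightly}]
For the upper bounds, feed each night's proposals one at a time to the strategies of Theorem~\ref{online}.

For the lower bounds, the adversary \emph{reserves} some women, whose targets propose to them on the first night. He can then keep any other free man \emph{idle} for a night, by directing his proposals to reserved or settled women whom he has not yet approached. They must reject him. We need only make sure that such women do not run out.

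\medskip\noindent\emph{One-to-one markets.}
We may assume that $n\ge18$. Write $n=9g+z$ with $9\le z\le17$. Reserve $z$ women, and divide the other couples into nine sets of $g$. Run the adversary of Lemma~\ref{script} in all nine sets in parallel, one proposal per night in each, keeping all other free men idle. His proposals go to unsettled women, so they never repeat an idle proposal.

If some set is still active on night $t$, then $t-1<9g$. Every set, active or finished, then has at least $\lfloor(t-1)/9\rfloor$ settled women. So at least $9+9\lfloor(t-1)/9\rfloor\ge t$ women are reserved or settled, while each man has made at most $t-1$ proposals. Idling is therefore always possible, and the cost is at least $9(2g-4)\ge2n-70$.

\medskip\noindent\emph{Women with quota $q$.}
Let $t=\lfloor\sqrt{k/5}\rfloor$, and reserve all but $3t^2$ women. This allows idling for $2t^2$ nights. Among the other women, start $t$ blocks of one woman each, and play $t^2$ rounds of two nights.

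In each round, for each block of size less than $t$, choose a fresh woman $w$ not yet tried with this block, using distinct women for distinct blocks. Fewer than $3t^2$ women are excluded, so this is possible. On the first night, $\lfloor q/2\rfloor$ targets of $w$ propose to the last woman of the block. If she keeps none, we gain $\lfloor q/2\rfloor$ entries. Otherwise $w$ is appended to the block, and on the second night all free targets of the earlier women of the block propose to $w$. There are at least $\lceil q/2\rceil$ of these for each earlier woman. By Lemma~\ref{deadlock}, with $X$ the block, $w$ must reject them all.

Each block either reaches size $t$ or fails to grow in at least $t^2-t$ rounds. Either way it yields at least $\lfloor q/2\rfloor\binom t2$ entries. The total is $\Omega(qk^{3/2})$.

\medskip\noindent\emph{Men with quota $q$.}
Run the depth-first search on $k'=\lfloor k/(2q+1)\rfloor$ men, and reserve the targets of the others. Spend two nights on each unreserved woman: one on which the men of the first step all propose to her, and one on which the unvisited men of the second step all do. All other proposals are idle. The earlier count is unchanged, since in the second step it used only women who kept nobody. A man makes at most $q\cdot2qk'\le q(k-k')$ idle proposals, so the reserved women suffice. The cost is at least $(q-1)\binom{k'}2$, which is $\Omega(k^2)$ for fixed $q$.
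\end{proof}

\end{document}
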